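# A note on closed strings of arbitrary shape near the Hagedorn temperature

Claude

*Autonomous unpublished manuscript*

## Abstract

We study classical closed strings of arbitrary shape and time dependence in the background of $N$ non-extremal NS5-branes, three-form included. At the Hagedorn temperature no string of finite energy stays clear of the horizon for all time. Below it, the least energy with which a string can visit a fixed depth of the throat and stay clear of the horizon diverges as $NT_{\rm Hag}\ln[1/(1-T/T_{\rm Hag})]$, with exactly this coefficient. We also find the optimal rate at which strings of bounded energy are expelled from the throat, and the exact maximal time that a string can spend in a shell inside the photon sphere.

## 1. Motivation

An exponentially growing density of states singles out a temperature above which the canonical ensemble fails [1]. Non-extremal NS5-branes realize this geometrically. As the horizon shrinks, their temperature rises to a finite value $T_{\rm Hag}$, and a long throat opens between the horizon and the flat region. In the limit, the throat describes Little String Theory at its Hagedorn temperature [2, 3]. The thermodynamics of this limit has been examined through string loop corrections [4].

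Madrigal and Talavera [5] asked what happens to highly excited strings in the same limit. They studied four families of spinning strings and found that the solutions either cease to exist or carry divergent charges at $T_{\rm Hag}$. This leaves open whether some other configuration survives, and how fast the solutions are lost.

Related work also relies on special configurations. In the two-dimensional black hole that appears in the limit, Bars and Schulze solved for purely radial folded strings [6], and Yogendran studied the strings associated with geodesics [7]. Around Schwarzschild black holes one knows rigidly rotating radial strings [8], null strings on the photon sphere [9] and the chaotic capture of circular strings [10]. Circular elastic loops must lie outside the photon sphere and are unstable [11], as is a family of toroidal strings in five dimensions [12]. The tidal excitation of strings near the photon sphere was studied recently in [13]. We know of no earlier result for arbitrary strings of the kind derived below.

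Here we make no ansatz. Call a string *exterior* if it exists for all $t\in\mathbb R$ and keeps a positive distance from the horizon. This covers solitons, pulsating or chaotic bound motions, and scattering solutions. With $\rho$ the radial coordinate and $\rho_0$ the horizon radius, we prove the following.

*i)* At $T=T_{\rm Hag}$ there is no exterior closed string. At late times every string is either swallowed whole or escapes whole.

*ii)* As $T\to T_{\rm Hag}$, exterior strings of bounded energy satisfy $\rho/\rho_0\gtrsim(1-T/T_{\rm Hag})^{-1/4}$ everywhere. The exponent is optimal.

*iii)* The least energy of an exterior string that ever reaches a given value of $\rho/\rho_0>1$ is
$$
E_{\min}=\big(1+o(1)\big)\,NT_{\rm Hag}\,\ln\frac{1}{1-T/T_{\rm Hag}} .\tag{1}
$$

*iv)* No string remains in a shell inside the photon sphere longer than the longest-lived null geodesic.

The tool is a virial identity, in the spirit of Morawetz's radial multipliers [14]. The new ingredient is a radial coordinate in which the centre of energy of any string obeys the geodesic equation as an inequality.

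Section 2 collects the properties of the background. Section 3 derives the identity and proves *i)–iii)*. Section 4 treats lifetimes and Lyapunov exponents, and we close with the scope of the results.

## 2. Basic facts on the NS5 throat

The string-frame metric is [15, 2]
$$
ds^2=-f\,dt^2+d\vec y^{\,2}+A\Big(\frac{d\rho^2}{f}+\rho^2d\Omega_3^2\Big),\qquad f=1-\frac{\rho_0^2}{\rho^2},\qquad A=\kappa+\frac{\ell^2}{\rho^2},\tag{2}
$$
with $\ell^2=N\alpha'$ and $\vec y\in\mathbb R^5$. The asymptotically flat solution has $\kappa=1$ and its near-horizon limit has $\kappa=0$. The three-form is a constant multiple of the volume form of the unit $S^3$. The dilaton does not enter the classical string equations.

The temperature is
$$
T=\frac{T_{\rm Hag}}{\sqrt{1+\varepsilon}},\qquad T_{\rm Hag}=\frac1{2\pi\ell},\qquad \varepsilon=\frac{\kappa\rho_0^2}{\ell^2}.\tag{3}
$$
Although $\kappa$ is discrete, $\varepsilon\ge0$ is continuous, and the metric depends only on $\varepsilon$ and $\ell$. Setting $\ell=1$ and $u=\rho^2/\rho_0^2$, it becomes
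$$
ds^2=f(-dt^2+dx^2)+R^2d\Omega_3^2+d\vec y^{\,2},\qquad f=1-\frac1u,\quad R^2=1+\varepsilon u,\quad dx=\frac{R\,du}{2(u-1)} .\tag{4}
$$
We shall use
$$
a=\frac{f_x}{2f}=\frac1{uR},\qquad c=\frac{R_x}{R}=\frac{\varepsilon(u-1)}{R^3}\ge0,\qquad b=\frac R{\sqrt f},\tag{5}
$$
and the abbreviations $g=1/u$ and $h=\varepsilon u/R^2$. Define a radial coordinate $Y$ and a force $U$ by
$$
dY=b\,dx=\frac{R^2\,du}{2uf^{3/2}},\qquad U=-b_x=b(a-c)=\frac g{\sqrt f}-h\sqrt f,\tag{6}
$$
with $Y=\frac12\ln2$ at $u=2$. The coordinate $Y$ increases from $-\infty$ at the horizon to $+\infty$. Three properties will be needed.

*i) Sign of the force.* From (6),
$$
U\ge g-h\ge\frac1u-\varepsilon u .\tag{7}
$$
Moreover $U>0$ exactly when $g>hf$, that is, inside the photon sphere
$$
u_{\rm ph}=1+\sqrt{1+1/\varepsilon}=1+\big(1-T^2/T_{\rm Hag}^2\big)^{-1/2}.\tag{8}
$$
For $\varepsilon=0$ we put $u_{\rm ph}=\infty$.

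*ii) Convexity.* The operator $u\partial_u$ sends $f,g,h$ to $g,-g,h(1-h)$, and $\partial_Y=2(1-h)f^{3/2}\,u\partial_u$. Hence
$$
W\equiv-\frac{dU}{dY}=(1-h)\big[g^2+(2+h)fg+2h(1-h)f^2\big]>0,\tag{9}
$$
$$
u\partial_uW=-2(1-h)f\big[(1-h+3h^2)(g-hf)+3h^2f\big].\tag{10}
$$
The last bracket is positive when $g\ge hf$. So $U$ is a decreasing function of $Y$, and it is convex for $u\le u_{\rm ph}$.

*iii) Comparison with the logarithm.* Let $\zeta=\frac12\ln u$. Then
$$
Y\ge\zeta\quad(u\ge2),\qquad\qquad Y\le\zeta+1+2\varepsilon u\quad(u>1).\tag{11}
$$
Indeed $dY/d\zeta=R^2f^{-3/2}\ge1$ gives the first inequality, and also $Y\le\zeta$ for $u\le2$. For $u\ge2$ we have $f^{-3/2}\le1+4/u$ and $f^{-3/2}\le2\sqrt2$. Thus $d(Y-\zeta)/du\le2/u^2+\sqrt2\,\varepsilon$, which integrates to the second.

## 3. Semi-classical strings of arbitrary shape

By a string we mean a smooth, closed, connected solution of the conformal-gauge equations and Virasoro constraints, whose two null tangents are nonzero and future directed. Folds, cusps and pointlike strings are allowed.

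Let $(\tau,\xi)$ be conformal coordinates. The three-form has no leg along $t$, so the equation for $t$ says that
$$
d\sigma=f\,(\partial_\tau t\,d\xi+\partial_\xi t\,d\tau)
$$
is closed. Since $(\partial_\tau t)^2>(\partial_\xi t)^2$, we may use $(t,\sigma)$ as world-sheet coordinates. The world-sheet metric is then conformal to $-dt^2+d\sigma^2/f^2$. The energy $E$ is uniformly distributed in $\sigma$, whose period is
$$
L=2\pi\alpha'E=\frac{E}{NT_{\rm Hag}} .\tag{12}
$$
Dots and primes denote $\partial_t$ and $\partial_\sigma$, and $\langle\,\cdot\,\rangle=L^{-1}\oint d\sigma\,(\cdot)$ is the energy-weighted average.

The Virasoro constraints state that the spatial vectors
$$
n_\pm=\frac{\dot X\pm fX'}{\sqrt f}\tag{13}
$$
have unit length. Their radial components in an orthonormal frame are $p_\pm=\dot x\pm fx'$. Put $s=p_+p_-=\dot x^2-f^2x'^2$, and let $w$ be the scalar product of their components along $S^3$. The Cauchy–Schwarz inequality gives
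$$
w^2\le(1-p_+^2)(1-p_-^2)=(1-s)^2-4f^2x'^2 .
$$
Therefore
$$
|\dot x|\le1,\qquad f|x'|\le1,\qquad 1-s\ge|w|,\qquad 1-s\ge2f|x'| .\tag{14}
$$

The radial equation receives no contribution from the three-form either. It follows by varying $x$ in $\frac12G_{\mu\nu}(f^{-1}\dot X^\mu\dot X^\nu-fX'^\mu X'^\nu)$ at fixed world-sheet metric:
$$
\ddot x-(f^2x')'=-a(1-s)+cw .\tag{15}
$$

Define the centre of the string as $Z(t)=\langle Y\rangle$. Using (15) and integrating by parts,
$$
\ddot Z=\langle b_x\dot x^2+b\ddot x\rangle=\langle b_xs-ab(1-s)+bcw\rangle .
$$
Substituting $b_x=b(c-a)$ and using (14), we obtain the basic relation
$$
\boxed{\;\ddot Z=-\langle U\rangle-\big\langle bc\,(1-s-w)\big\rangle\;\le\;-\langle U\rangle .\;}\tag{16}
$$
A null geodesic at fixed $\vec y$ has $w=1-s$, and so obeys $\ddot Y=-U$. Tension, oscillations and motion along the branes can only add an inward force. An exterior string has $Z$ bounded below, so any argument that gives $Z\to-\infty$ shows that the string is not exterior.

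The energy also limits the radial size. Since $\zeta_x=f/R$, (14) gives
$$
|\zeta'|\le1,\qquad|\dot\zeta|\le1 .\tag{17}
$$
Let $u_{\min}(t)$ and $u_{\max}(t)$ be the extreme values of $u$ at time $t$. Every point lies within $L/2$ of a given one, and the mean separation is $L/4$. Hence
$$
u_{\max}\le u_{\min}e^{L},\qquad|\zeta-\langle\zeta\rangle|\le\frac L4 .\tag{18}
$$
Relations (14)–(18) are invariant under $t\to-t$, and we use this freely.

### 3.1 Strings at the Hagedorn temperature

For $\varepsilon=0$ we have $c=0$, and $U=1/\sqrt{u(u-1)}$ is positive and convex on the whole $Y$ axis. By (16) and Jensen's inequality,
$$
\ddot Z=-\langle U\rangle\le-U(Z)<0 .\tag{19}
$$
A strictly concave function on $\mathbb R$ is not bounded below, so there is no exterior string. For a string defined for all $t\ge0$ there are two possibilities.

*i)* Suppose $\dot Z>0$ for all $t\ge0$. Then $Z\to\infty$, because a finite limit $Z_\infty$ would give $\ddot Z\le-U(Z_\infty)<0$ for ever. Hence $u_{\max}\to\infty$, and $u_{\min}\to\infty$ by (18). The whole string escapes.

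*ii)* Otherwise $Z\to-\infty$, so $u_{\min}\to1$. To see that the rest of the string follows, average (15) and use (14):
$$
\frac d{dt}\langle\dot x\rangle=-\langle a(1-s)\rangle\le-\langle|f'|\rangle\le-\frac2L\,(f_{\max}-f_{\min}).\tag{20}
$$
Since $|\langle\dot x\rangle|\le1$, this gives $\int_0^\infty(f_{\max}-f_{\min})\,dt\le L$. The integrand is non-negative, and it is uniformly Lipschitz because $|\dot f|\le2af\le2$. It therefore tends to zero, and $u_{\max}\to1$. The whole string is swallowed.

By concavity, the second case occurs in at least one time direction. In particular, every closed string that comes down the throat from infinity is absorbed.

### 3.2 Strings below the Hagedorn temperature

Now let $0<\varepsilon\le1$. Measuring $\sigma\in[-L/2,L/2]$ from the lowest point, (17) gives $u\le u_{\min}e^{2|\sigma|}$. Thus
$$
\langle u^{-1}\rangle\ge\frac{1-e^{-L}}{L\,u_{\min}},\qquad\langle u\rangle\le u_{\min}\frac{e^L-1}{L},
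$$
and (7) and (16) yield
$$
\ddot Z\le-\frac{1-e^{-L}}{L}\Big(\frac1{u_{\min}}-\varepsilon u_{\min}e^L\Big).\tag{21}
$$
From (11) and (18) we also have
$$
Z\le\tfrac12\ln u_{\min}+\frac L4+1+2\varepsilon u_{\min}e^L .\tag{22}
$$

Equation (21) gives a **criterion of no return**. *Let $u_2\ge2$ and $\varepsilon u_2^2e^L<1$. If $Z\le\frac12\ln u_2$ and $\dot Z\le0$ at some instant, then $Z\to-\infty$.* Indeed, by (11) the condition $Z\le\frac12\ln u_2$ forces $u_{\min}\le u_2$. Then (21) bounds $\ddot Z$ by a negative constant, so the condition persists and $Z\to-\infty$.

We draw three consequences.

*i) Strings that stay in the throat.* Suppose an exterior string has $u_{\min}(t)\le u_1$ for all $t\ge0$, as does any soliton that reaches $u_1$. If $\varepsilon u_1^2e^L<1$, then (21) gives $Z\to-\infty$. Hence
$$
E\ \ge\ NT_{\rm Hag}\,\ln\frac1{\varepsilon u_1^2}.\tag{23}
$$

*ii) Strings of bounded energy.* Every exterior string satisfies, at all its points and at all times,
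$$
u\ \ge\ e^{-6-L}\,\varepsilon^{-1/2}.\tag{24}
$$
Suppose this fails at $t=0$, and put $u_*=\varepsilon^{-1/2}e^{-L/2}$. Then $u_*>2$ because $u>1$, and (22) gives $Z(0)<\frac12\ln u_*$. Choose $u_2\in[2,u_*)$ with $Z(0)\le\frac12\ln u_2$. The criterion of no return applies in the time direction in which $\dot Z(0)\le0$, which is a contradiction.

The power of $\varepsilon$ in (24) cannot be improved. A pointlike string of any energy can orbit at $u_{\rm ph}\simeq\varepsilon^{-1/2}$.

*iii) Strings that make a single visit.* Let $u_1\ge2$. If an exterior string has a point with $u\le u_1$ at even one instant, then
$$
L+3\ln(L+12)\ >\ \ln\frac1{\varepsilon u_1^3}-7 .\tag{25}
$$
The reason is that the visit gives the string an inward impulse which the weak outward force cannot undo. To prove it, put
$$
\zeta_1=\tfrac12\ln u_1,\qquad\gamma=\frac1{u_1(1+L)},\qquad\eta=\varepsilon u_1e^{L+6},
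$$
and assume
$$
\eta\le\frac{\gamma^2}{2L+24}.\tag{26}
$$
Place the visit at $t=\sigma=0$, and orient time so that $\dot Z(0)\le0$. By (22), $Z(0)\le\zeta_1+L/4+2$.

We first claim that $\varepsilon u\le\eta$ on the whole string whenever $Z\le\zeta_1+L/4+3$. If $u_{\min}\le u_1$, this follows from (18). Otherwise $Y\ge\zeta$ at every point, so $\langle\zeta\rangle\le Z$. Then (18) gives $\zeta\le\zeta_1+L/2+3$, that is, $u\le u_1e^{L+6}$.

Next, (17) gives $u\le u_1e^{2t+2|\sigma|}$ for $t\ge0$. Since $(1-e^{-L})/L\ge1/(1+L)$, it follows that $\langle u^{-1}\rangle\ge\gamma e^{-2t}$. As long as $Z\le\zeta_1+L/4+3$, (7) and (16) therefore give
$$
\ddot Z\le\eta-\gamma e^{-2t}.
$$
Integrating twice,
$$
Z(t)\le Z(0)+\frac{\eta t^2}2-\frac{\gamma t}2+\frac\gamma4\le Z(0)+\frac18-\frac{\gamma t}4,\qquad0\le t\le t_1\equiv\frac\gamma{2\eta}.\tag{27}
$$
The right-hand side stays strictly below $\zeta_1+L/4+3$, so (27) holds all the way to $t_1$. There, by (26),
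$$
Z(t_1)\le\zeta_1+\frac L4+\frac{17}8-\frac{\gamma^2}{8\eta}<\zeta_1 .
$$

At the first time $t\ge0$ with $Z\le\zeta_1$ we have $\dot Z\le0$. Moreover (26) implies $\varepsilon u_1^2e^L<1$. The criterion of no return, with $u_2=u_1$, gives $Z\to-\infty$.

An exterior string must therefore violate (26). This implies $2e^6\,\varepsilon u_1^3(L+12)^3e^L>1$, and (25) follows.

### 3.3 String spinning on $\mathbb R^+\times S^3$

It remains to show that the coefficient of the logarithm is attained. For this we use the folded string of [5], which is the planetoid of [8] in this background. Take $x=x(\sigma)$ and $\varphi=\omega t$ along a great circle of $S^3$. The image in $S^3$ is one-dimensional, so the three-form exerts no force.

With $q=fx'$, the constraints give $q^2=1-\omega^2b^2$, so that $s=-q^2$ and $w=1-q^2$. Then
$$
(fq)'=2aq^2+\tfrac12(q^2)_x=a(1+q^2)-c(1-q^2),
$$
which is (15). The other equations hold trivially.

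Choose the lower fold at $u_-=1+\delta<u_{\rm ph}$. This fixes $\omega=1/b(u_-)$, and
$$
q^2=\frac{(u-u_-)(u_+-u)}{u_+u_-(u-1)},\qquad u_+=\frac{1+\varepsilon u_-}{\varepsilon\delta}>u_{\rm ph}.\tag{28}
$$
Both zeros are simple, so we have a smooth closed exterior string. With $K=1+\varepsilon u_+$, its energy is given by
$$
L=2\int\frac{f\,dx}{|q|}=\sqrt{u_-}\int_{u_-}^{u_+}\frac{du}u\,\sqrt{1+\frac\delta{u-u_-}}\ \sqrt{1+\frac{Ku}{u_+-u}} .\tag{29}
$$

Apply $\sqrt{1+v}\le1+\sqrt v$ to both roots and expand. The four resulting integrals are bounded by
$$
\ln\frac{u_+}{u_-},\qquad\pi\sqrt\delta,\qquad\pi\sqrt K,\qquad\pi\sqrt{\delta K}.
$$
For $\delta\le1$ and $\varepsilon\le\frac12$ we have $u_+\le2/(\varepsilon\delta)$ and $K\le3/\delta$. Writing $\Lambda=\ln(1/\varepsilon)$,
$$
L\le\sqrt{1+\delta}\,\Big[\Lambda+\ln\frac2\delta+\pi\big(1+\sqrt3\big)+\pi\sqrt{\frac3\delta}\,\Big].\tag{30}
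$$
The choice $\delta=\Lambda^{-2/3}$ gives $L\le\Lambda+O(\Lambda^{1/3})$. For small $\varepsilon$ this string reaches below any fixed $u_1>1$.

Let $E_{\min}$ be the infimum of the energy over all exterior strings that ever have a point with $u\le u_1$. Combining (30) with (25), applied to $\max(u_1,2)$, we conclude that for fixed $u_1>1$ and $\varepsilon\to0$,
$$
\boxed{\;\Lambda-3\ln\Lambda-O(1)\ \le\ \frac{E_{\min}}{NT_{\rm Hag}}\ \le\ \Lambda+O(\Lambda^{1/3}).\;}\tag{31}
$$
Since $\varepsilon\simeq2(1-T/T_{\rm Hag})$, this proves (1). If only solitons are admitted, (23) raises the lower bound to $\Lambda-2\ln u_1$.

## 4. Lifetimes and Lyapunov exponents

Consider a string contained in $u\le u_{\rm ph}$, at any $T\le T_{\rm Hag}$. The force is convex there, so (16) and Jensen's inequality give a closed inequality for the centre:
$$
\ddot Z\le-U(Z).\tag{32}
$$

*i) Trapping.* Let $\varepsilon>0$, and suppose an exterior string stays in $u\le u_{\rm ph}$ for all time. Then $Z$ is concave and bounded below, hence constant. Both terms in (16) must vanish, so $u\equiv u_{\rm ph}$ and $w=1$. This means $n_+=n_-$, that is, $X'=0$.

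Thus every exterior string other than a pointlike one on the photon sphere must reach beyond $u_{\rm ph}$. No larger radius has this property, since $u_+\to u_{\rm ph}$ in (28) as $u_-\to u_{\rm ph}$.

*ii) Lifetime.* Suppose a string is contained in the shell $u_1\le u\le u_2$, with $1<u_1<u_2<u_{\rm ph}$, during a time interval of length $\Delta t$. Subscripts $1$ and $2$ will denote values at the two walls.

Let $t_0$ be the time in the interval at which $Z$ is largest, and set $D=Z(t_0)-Z(t)$, so that $0\le D\le Y_2-Y_1$. For $t>t_0$ we have $\dot D>0$. Because $U$ is decreasing, (32) gives $\ddot D\ge U(Y_2-D)$. Multiply by $\dot D$ and use $d(b^2)/dY=-2U$ to find
$$
\dot D^2\ge b^2(Y_2-D)-b_2^2 .
$$
The same holds for $t<t_0$ by time reversal. Integrating on both sides of $t_0$,
$$
\Delta t\le2\int_{Y_1}^{Y_2}\frac{dY}{\sqrt{b^2-b_2^2}} .\tag{33}
$$
The null geodesic at fixed $\vec y$ that turns around at $u_2$ attains this value, so the bound is exact.

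At the Hagedorn temperature $b^2=1/f$, and the integral is elementary in the variable $\sqrt f$. Restoring units,
$$
\Delta t\le\frac1{\pi T_{\rm Hag}}\left[\operatorname{arccosh}\sqrt{\frac{f_2}{f_1}}+\sqrt{\frac{\rho_2^2}{\rho_0^2}-1}\ \arccos\frac{\rho_1}{\rho_2}\right].\tag{34}
$$
The bound does not depend on the energy, spin or shape of the string. In this case the metric is a direct product, and equality also holds for extended strings. An example is a string rotating in $\mathbb R^5$ while its $(t,x)$ coordinates follow a timelike geodesic that turns around at $u_2$.

*iii) Growth rate.* Let $\varepsilon>0$ and now put $D=Y_{\rm ph}-Z$. A convex function lies above its tangent, so $U(Z)\ge\lambda^2D$ with $\lambda^2=W(u_{\rm ph})$. Hence $\ddot D\ge\lambda^2D$. As long as the string stays in $u\le u_{\rm ph}$,
$$
D(t)\ge D(0)\cosh\lambda t+\dot D(0)\,\frac{\sinh\lambda t}\lambda,\qquad t\ge0 .\tag{35}
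$$
At the photon sphere $f=1/(1+h)$ and $g=hf$, so (9) gives
$$
\lambda=4\pi T_{\rm Hag}\,\frac{\sqrt{h(1-h)}}{1+h},\qquad h=\sqrt{1-T^2/T_{\rm Hag}^2}.\tag{36}
$$

This agrees with the $\kappa=1$ particle exponent of [5], evaluated at the photon sphere. There it described linear perturbations of one orbit. In (35) it is a nonlinear lower bound for all strings inside the photon sphere. It vanishes as $(1-T/T_{\rm Hag})^{1/4}$. At $\kappa=0$ there are no circular orbits, by Section 3.1, so the nonzero exponent quoted in [5] for that case does not belong to any orbit.

## 5. Discussion

The alternative observed in [5], that solitons either disappear or diverge, holds for every exterior closed string and has sharp rates. At bounded energy the string recedes from the horizon at least as fast as (24). If it keeps visiting a fixed depth as $T\to T_{\rm Hag}$, its energy grows at least as fast as (1). Highly excited strings still exist at $T_{\rm Hag}$, as the example after (34) shows. What they lose is the ability to stay clear of the horizon.

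The coefficient in (1) has a simple meaning. The throat has length about $\frac12\ell\Lambda$, and two strands of tension $1/2\pi\alpha'$ along it cost $NT_{\rm Hag}\Lambda$. A divergence of this type is familiar from long folded strings in linear dilaton backgrounds [16]. Equation (31) shows that no shape or time dependence does better at leading order.

Identity (16) is additive over loops and holds for weak solutions with kinks. A reconnection leaves $Z$ and $\dot Z$ continuous. Hence (19), (33) and (35) also hold for a finite collection of strings that split and join, with the average taken over the total energy. The bounds of Section 3.2 use connectedness and apply to a single string.

All our statements concern classical probes, with $N\to\infty$ and $g_s\to0$ taken before $T\to T_{\rm Hag}$. They do not decide the order of the Hagedorn transition or the nature of the Hawking radiation. We have not determined the first correction to (1), which lies between the two error terms in (31), nor whether any exterior soliton is stable.

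## References

[1] R. Hagedorn, Nuovo Cim. Suppl. 3 (1965) 147.

[2] J. M. Maldacena, hep-th/9605016; J. M. Maldacena and A. Strominger, hep-th/9710014.

[3] N. Seiberg, hep-th/9705221.

[4] T. Harmark and N. A. Obers, hep-th/0005021; M. Berkooz and M. Rozali, hep-th/0005047; D. Kutasov and D. A. Sahakyan, hep-th/0012258.

[5] J. D. Madrigal and P. Talavera, "A note on the string spectrum at the Hagedorn temperature," arXiv:0905.3578.

[6] I. Bars and J. Schulze, "Folded strings falling into a black hole," hep-th/9405156.

[7] K. P. Yogendran, "Closed strings in the 2D Lorentzian black hole," arXiv:1808.10109.

[8] H. J. de Vega and I. L. Egusquiza, "Planetoid string solutions in 3+1 axisymmetric spacetimes," hep-th/9607056.

[9] M. P. Dąbrowski and A. L. Larsen, "Null strings in Schwarzschild spacetime," hep-th/9610243.

[10] A. V. Frolov and A. L. Larsen, "Chaotic scattering and capture of strings by black hole," Class. Quant. Grav. 16 (1999) 3717.

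[11] J. Natário, L. Queimada and R. Vicente, "Rotating elastic string loops in flat and black hole spacetimes: stability, cosmic censorship and the Penrose process," arXiv:1712.05416.

[12] M. Hasegawa and D. Ida, "Instability of stationary closed strings winding around flat torus in five-dimensional Schwarzschild spacetimes," arXiv:1805.02307.

[13] A. Sheta, "The stringy photon sphere," arXiv:2610.30426.

[14] C. S. Morawetz, "Time decay for the nonlinear Klein–Gordon equation," Proc. Roy. Soc. A 306 (1968) 291.

[15] G. T. Horowitz and A. Strominger, "Black strings and p-branes," Nucl. Phys. B 360 (1991) 197.

[16] J. M. Maldacena, "Long strings in two dimensional string theory and non-singlets in the matrix model," hep-th/0503112.
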